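\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}

\title[Boundedness of Chern ratios]{A proof by divisors of the boundedness of
Chern ratios on $n$-folds with ample canonical or anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider nonsingular projective $n$-folds $X$ over an algebraically closed field
such that $K_X$ or $-K_X$ is ample, and is also globally generated when the
characteristic is positive. Du and Sun proved that the Chern ratios of these
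varieties lie in a bounded convex polyhedron which depends only on $n$. We give a
short proof, with an explicit bound, in which only divisors are intersected. The
point is that, on a birational model, the Chern roots of a globally generated
bundle are the successive differences of a decreasing chain of base point free
divisors. Neither Schubert calculus nor the positivity of Schur polynomials is
used. We also prove directly the weak substitute for effective very ampleness
that the argument needs.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The geography of algebraic varieties asks which sets of integers occur as Chern
numbers. Its first problem is to decide whether the quotients of these numbers
stay in a bounded region.

For $n=2$, the inequalities of Noether and of Bogomolov--Miyaoka--Yau bound
$c_2/c_1^2$ on minimal complex surfaces of general type. For $n=3$ the question
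was raised by Hunt (\cite{Hun}), and Chang and Lopez answered it for complex
threefolds with ample canonical bundle (\cite{C-L}).

For arbitrary $n$ it was settled by Du and Sun (\cite{D-S}). They embed $X$ by a
bounded multiple of $K_X$, using known results towards Fujita's conjecture. They
then pull back inequalities between Schubert classes by the Gauss map, appealing
to Zak's theorem, and conclude by induction on partitions. Li and Zheng obtained
further inequalities from the Gauss map (\cite{L-Z}). Lu and Xiao recovered the
theorem over $\mathbb{C}$ from bounds valid for all polarized manifolds
(\cite{L-X}). The purpose of this paper is to give a simpler proof of the theorem
of Du and Sun, in every characteristic. For a partition
$\vec a=(a_1,\dots,a_r)$ of $n$, write $c_{\vec a}$ for the Chern number
$c_{a_1}(X)\cdots c_{a_r}(X)$.

\vspace{.4cm}
\noindent\textbf{Main Theorem:} (Du--Sun; see Theorem \ref{main})

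For each $n$ there is a constant $C_n$ with the following property. Let $X$ be a
nonsingular projective $n$-fold over an algebraically closed field $\kappa$, and
let one of $K_X$, $-K_X$ be ample. If $\operatorname{char}\kappa>0$, assume that
this divisor is also globally generated. Then
\[
\left|\frac{c_{\vec a}}{c_{1^n}}\right|\le C_n
\quad\text{for every partition $\vec a$ of $n$.}
\]
Thus the vector of Chern ratios lies in a convex polyhedron, in fact a cube,
which depends on neither $X$ nor $\kappa$.

\vspace{.4cm}
As in \cite{D-S}, it follows that $|\chi_{top}(X)|$ and $|\chi(X,\OO_X)|$ are
bounded linearly by $|K_X^n|$.

\begin{remark}
The earlier arguments have two steps. First, effective very ampleness provides a
globally generated bundle $E$ built from $\Omega_X$. Second, the Chern numbers of
$E$ are bounded by $c_1(E)^n$, by means of positivity in higher codimension. The
quickest way we know in the literature to take the second step is to quote
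Demailly--Peternell--Schneider (\cite{D-P-S}, Corollary 2.6), as Laszlo and
Viterbo already did for $\Omega_X(2)$ (\cite{L-V}, Section 4). That result rests
on the Fulton--Lazarsfeld theorem on Schur polynomials (\cite{F-L}). The
alternatives are Schubert cycles (\cite{D-S}) or, over $\mathbb{C}$, Schur forms
(\cite{Li}).

Here the second step is replaced by two lemmas of a few lines each. The only
positivity they use is that a product of base point free divisors has
nonnegative degree on an effective cycle. For the first step we need only
separation of $1$-jets, which we derive from the standard vanishing theorems by
shortening known arguments. Our constant is far from optimal, and we do not
recover the finer inequalities in Section 4 of \cite{D-S}.
\end{remark}

Section 2 contains the two lemmas. In Section 3 we deduce the Main Theorem. A
reader who grants effective very ampleness, as the earlier proofs do, may stop
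there. Section 4 makes the proof independent of it.

\section{\textbf{Chern roots of globally generated bundles}}

Varieties are integral and defined over $\kappa$. Divisors are Cartier divisors up
to linear equivalence, and a divisor is effective if its line bundle has a nonzero
section. On singular varieties we use the intersection numbers and Chern classes
of \cite{Ful}, Chapters 2 and 3.

Splitting a bundle by a birational modification is a classical device (see
\cite{Kle}), and Ohno splits off one section in this way to estimate $c_3$ of a
nef bundle (\cite{Ohn}, Lemma 6.1). What matters below is that a full flag
spanned by global sections has two kinds of positivity at once: its quotient
bundles are globally generated, and its graded pieces are effective.

\begin{lemma}\label{split}
Let $E$ be a globally generated vector bundle of rank $r$ on a projective variety
$X$. There are a projective variety $Y$, a birational morphism $\pi:Y\to X$ and
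base point free divisors
\[
D_0=\pi^*c_1(E),\quad D_1,\quad\dots,\quad D_r=0
\]
on $Y$ such that each $D_{i-1}-D_i$ is effective, and $\pi^*E$ has a filtration by
subbundles with successive quotients $\OO_Y(D_{i-1}-D_i)$, $1\le i\le r$.
\end{lemma}

\begin{proof}
Choose global sections $s_1,\dots,s_r$ which form a basis of $E$ at one point, and
hence over a dense open set $U$. The flag
$\langle s_1\rangle\subset\langle s_1,s_2\rangle\subset\cdots$ is a section over
$U$ of the flag bundle of $E$. Let $Y$ be the closure of its image, with the
reduced structure, and let $0=F_0\subset\dots\subset F_r=\pi^*E$ be the
tautological subbundles on $Y$. Define $D_i$ by
\[
\OO_Y(D_i)=\det(\pi^*E/F_i).
\]
Then $D_i$ is base point free, because $\pi^*E/F_i$ is globally generated, and
$F_i/F_{i-1}\cong\OO_Y(D_{i-1}-D_i)$. The image of $\pi^*s_i$ in the bundle
$\pi^*E/F_i$ vanishes over $U$, hence on all of $Y$. So $\pi^*s_i$ is a section of
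$F_i$, and its image in $F_i/F_{i-1}$ is nonzero over $U$.
\end{proof}

\begin{lemma}\label{mono}
In Lemma \ref{split}, let $n=\dim X$. For all $i_1,\dots,i_n\in\{0,\dots,r\}$,
\[
0\le D_{i_1}\cdots D_{i_n}\le c_1(E)^n .
\]
\end{lemma}

\begin{proof}
A product of $k$ base point free divisors has nonnegative degree on every effective
$k$-cycle. This gives the first inequality. Since $D_0-D_i$ is effective, it also
shows that the product does not decrease when one factor $D_i$ is replaced by
$D_0$. After $n$ replacements we reach $D_0^n$, which equals $c_1(E)^n$ because
$\pi$ is birational.
\end{proof}

\section{\textbf{An explicit bound for the Chern ratios}}

From now on $X$ is a nonsingular projective $n$-fold, and we assume:
\begin{itemize}
\item[$(*)$] $A=\varepsilon K_X$ is ample, where $\varepsilon=\pm1$, and $A$ is
globally generated if $\operatorname{char}\kappa>0$.
\end{itemize}
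A divisor $H$ \emph{separates $1$-jets} if the map
\[
H^0(X,\OO_X(H))\longrightarrow \OO_X(H)\otimes\OO_X/\mm_x^2
\]
is surjective for every closed point $x$. Very ample divisors have this property.

\begin{proposition}\label{jets}
There is a number $m_n$, depending only on $n$, such that under $(*)$ the divisor
$mA$ separates $1$-jets for some integer $m$ with $1\le m\le m_n$.
\end{proposition}

This is known. In characteristic $0$, the divisor $2K_X+12n^nL$ is very ample for
every ample $L$ (Demailly, \cite{Dem1}). In any characteristic, $K_X+(n+2)L$ is
very ample for every ample and globally generated $L$ (Keeler, \cite{Kee},
Theorem 1.1). It suffices to take $L=A$. In Section 4 we prove the proposition
without these two theorems, with $m_n=n\binom{3n+1}{n}+n+4$.

Let $p(n)$ denote the number of partitions of $n$.

\begin{theorem}\label{main}
Put $C_n=\big(3(n+1)((n+1)m_n+1)\big)^n$. For every $X$ satisfying $(*)$, the
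vector $(c_{\vec a}/c_{1^n})_{\vec a}$, indexed by the partitions of $n$, lies in
the cube $[-C_n,C_n]^{p(n)}$.
\end{theorem}

\begin{proof}
Take $H=mA$ as in Proposition \ref{jets}, and let $E$ be the bundle of $1$-jets
(first order principal parts) of $\OO_X(H)$. It has rank $n+1$ and sits in the
exact sequence
\begin{equation}\label{seq}
0\to\Omega_X(H)\to E\to\OO_X(H)\to0 .
\end{equation}
Its fiber at $x$ is $\OO_X(H)\otimes\OO_X/\mm_x^2$, so the jets of the global
sections of $\OO_X(H)$ generate $E$. Moreover
\[
c_1(E)=K_X+(n+1)H=dA,\qquad\text{where } d=(n+1)m+\varepsilon\ge m .
\]

Apply Lemma \ref{split} to $E$. With rational coefficients,
$\pi^*H=\frac md D_0$. By \eqref{seq} we have $c(\Omega_X)=c(E(-H))$, so the
Whitney formula gives
\[
c(\pi^*\Omega_X)=\prod_{i=1}^{n+1}\Big(1+D_{i-1}-D_i-\frac md D_0\Big).
\]
Expand the product without collecting terms. This writes $c_k(\pi^*\Omega_X)$ as a
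sum of at most $(3(n+1))^k$ monomials of degree $k$ in the $D_i$, with
coefficients in $[-1,1]$. Since $\pi$ is birational, the number
\[
(-1)^nc_{\vec a}=c_{a_1}(\pi^*\Omega_X)\cdots c_{a_r}(\pi^*\Omega_X)
\]
is therefore a sum of at most $(3(n+1))^n$ such terms of degree $n$. By Lemma
\ref{mono},
\[
|c_{\vec a}|\le(3(n+1))^n\,c_1(E)^n=(3(n+1)d)^nA^n\le C_nA^n .
\]
As $|c_{1^n}|=A^n>0$, the theorem follows.
\end{proof}

\begin{corollary}
There is a constant $C_n'$, depending only on $n$, such that every $X$ satisfying
$(*)$ has
\[
|\chi_{top}(X)|\le C_n|K_X^n|\qquad\text{and}\qquad
|\chi(X,\OO_X)|\le C_n'|K_X^n| .
\]
\end{corollary}

\begin{proof}
The Euler number is $c_n$. By the Hirzebruch--Riemann--Roch theorem,
$\chi(X,\OO_X)$ is a linear combination of Chern numbers whose coefficients depend
only on $n$.
\end{proof}

\section{\textbf{Separation of $1$-jets}}

We now prove Proposition \ref{jets} directly. Assume $(*)$ and fix a closed point
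$x\in X$.

\vspace{.3cm}
\textbf{For characteristic $p>0$:}

The use of Frobenius for this purpose is due to Smith and Keeler (\cite{Smi},
\cite{Kee}); for the formulation by the trace map, compare \cite{M-S}. We show
that $K_X+B$ separates $1$-jets, where $B=(2n+1)A$. Thus
$m=2n+1+\varepsilon$ will do.

Let $F$ be the absolute Frobenius of $X$, and put $M=F^e_*\omega_X$. As $X$ is
nonsingular, $M$ is locally free and the trace map (the iterated Cartier operator)
$M\to\omega_X$ is surjective. By the projection formula and Serre vanishing, we can
fix $e$ so large that
\begin{equation}\label{serre}
H^i(X,M(tA))=H^i(X,\omega_X(p^etA))=0\qquad\text{for all } i>0,\ t\ge1 .
\end{equation}

The morphism defined by $|A|$ is finite. So $n$ general hyperplanes through the
image of $x$ give sections $s_1,\dots,s_n$ of $\OO_X(A)$ which vanish at $x$ and
have finitely many common zeros. Let $Z$ be the finite scheme defined by
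$s_1^2,\dots,s_n^2$. Its ideal is contained in $\mm_x^2$, and the Koszul complex
of the $s_j^2$ resolves $\OO_Z$. After tensoring with $M(B)$, the terms of this
resolution are direct sums of the sheaves $M((2n+1-2j)A)$, $0\le j\le n$. They
have no higher cohomology by \eqref{serre}. Hence the first of the maps
\[
H^0(X,M(B))\to H^0(Z,M(B)|_Z)\to\omega_X(B)\otimes\OO_X/\mm_x^2
\]
is surjective. So is the second, which comes from a surjection of sheaves with
finite support. The composite factors through $H^0(X,\omega_X(B))$, and the claim
follows. \qed

\vspace{.3cm}
\textbf{For characteristic $0$:}

We follow the method of Siu and Demailly (\cite{Siu}, \cite{Dem2}), which plays
Nadel vanishing against a Hilbert polynomial. A single multiplier ideal takes the
place of their inductive construction.

By the Lefschetz principle we may take $\kappa=\mathbb{C}$. Let $\bb\neq0$ be an
ideal sheaf, $\mu:X'\to X$ a log resolution with $\bb\OO_{X'}=\OO_{X'}(-G)$, and
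$c>0$ a rational number. The multiplier ideal
$\JJ(\bb^c)=\mu_*\OO_{X'}(K_{X'/X}-\lfloor cG\rfloor)$ does not depend on $\mu$
(\cite{Laz}, Section 9.2). We use three of its properties.
\begin{enumerate}
\item[(a)] If a local function $f$ satisfies $f^l\in\bb$ and $c\le1/l$, then
$f\in\JJ(\bb^c)$. Indeed $\operatorname{div}(\mu^*f)\ge G/l\ge cG$ and
$K_{X'/X}\ge0$.
\item[(b)] If $\bb\subset\mm_x^q$ and $cq\ge n+1$, then
$\JJ(\bb^c)\subset\mm_x^2$. Indeed we may let $\mu$ dominate the blow-up of $x$,
whose exceptional divisor has coefficient $n-1$ in $K_{X'/X}$ and at least $n+1$
in $\lfloor cG\rfloor$.
\item[(c)] (Nadel vanishing, \cite{Laz}, Section 9.4.) If $B$ and $L$ are divisors
such that $\OO_X(B)\otimes\bb$ is globally generated and $L-cB$ is ample, then
$H^i(X,\OO_X(K_X+L)\otimes\JJ(\bb^c))=0$ for $i>0$.
\end{enumerate}

Put
\[
N=\dim\OO_X/\mm_x^{2n+2}=\binom{3n+1}{n},\qquad a=n(N+1)+2 .
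\]
We show that $m=a+2$ will do. Fix $l$ so large that $lA$ is base point free and
\[
W=H^0\big(X,\OO_X(2laA)\otimes\mm_x^{2l(n+1)}\big)\neq0 .
\]
This is possible by asymptotic Riemann--Roch, since $a^nA^n>(n+1)^n$. Let $\bb$ be
the base ideal of $W$, let $\JJ=\JJ(\bb^{1/(2l)})$, and let $Z$ be the subscheme
defined by $\JJ$. By (b), $\JJ\subset\mm_x^2$.

For $t\ge a+2$ the divisor $tA-K_X-aA$ is ample. By (c) and Kodaira vanishing,
neither $\JJ(tA)$ nor $\OO_X(tA)$ has higher cohomology. Hence the sequence
\begin{equation}\label{restr}
0\to H^0(X,\JJ(tA))\to H^0(X,\OO_X(tA))\to H^0(Z,\OO_Z(tA))\to0
\end{equation}
is exact, and its last term has dimension $P(t)$, where
$P(t)=\chi(Z,\OO_Z(tA))$ is the Hilbert polynomial of $Z$.

Now let $a+2\le t\le2a$, and let $s\in H^0(X,\OO_X(tA))$ vanish to order at least
$2n+2$ at $x$. Then $s^lu\in W$ for every section $u$ of the base point free
divisor $l(2a-t)A$. So $s^l$ lies locally in $\bb$, and (a) gives
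$s\in H^0(X,\JJ(tA))$. Such sections $s$ form a subspace of codimension at most
$N$, so \eqref{restr} shows that
\[
P(t)\in\{0,1,\dots,N\}\qquad\text{for } t=a+2,\dots,2a .
\]
There are $n(N+1)+1$ such $t$, so $P$ takes some value at least $n+1$ times. Since
$\deg P=\dim Z\le n$, the polynomial $P$ is constant and $Z$ is finite. As
$\JJ\subset\mm_x^2$, the space $H^0(Z,\OO_Z(mA))$ then maps onto
$\OO_X(mA)\otimes\OO_X/\mm_x^2$. By \eqref{restr}, so does $H^0(X,\OO_X(mA))$.
\qed

\vspace{.3cm}
In both cases $m$ is independent of $x$ and
$1\le m\le n\binom{3n+1}{n}+n+4$. This proves Proposition \ref{jets}.

\end{document}
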